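\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{asptT}{Assumption T}
\newtheorem*{asptS}{Assumption S}
\newtheorem*{asptO}{Assumption O}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The metric dimension of finite mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the convex combinations of $q$ translates of a density on $\R^d$ form a set of finite doubling dimension in the Hellinger metric. For kernels with tails no lighter than exponential, this holds for every $q$ if and only if the kernel has derivatives of all orders in the natural weighted space. For supersmooth kernels, such as the Cauchy, Student, logistic and Gaussian densities, the dimension is of order $q$. For ordinary smooth kernels it is infinite once $q$ passes an explicit threshold. The minimax risk of density estimation is then not parametric: it carries a double or a triple logarithm, according to the parity of the smoothness.
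\end{abstract}

\maketitle

\section{Introduction}

A subset of a metric space may be called finite-dimensional if each of its balls is covered by a bounded number of balls of half the radius. Having finitely many parameters does not guarantee this. The aim of this paper is to find out when it holds for finite mixtures, and what replaces it when it fails.

Let $\F$ be a class of probability densities with the Hellinger metric $h(f,g)=\|\sqrt f-\sqrt g\|_{L^2}$. Let $\Ent(\F,\eps)$ be the logarithm of the largest number of points, with mutual distances above $\eps/2$, that fit in a ball $\{f\in\F:h(f,f^\star)\le\eps\}$ with $f^\star\in\F$. The \emph{doubling dimension} of $\F$ is
$$
\dim\F=\sup_{\eps>0}\Ent(\F,\eps).
$$
By iteration, each such ball is covered by $(2\eps/\delta)^{2\dim\F}$ balls of radius $\delta\le\eps$. The statistical counterpart of this notion is the minimax risk
$$
R_n(\F)=\inf_{\hat f}\sup_{f\in\F}\mathbf{E}_f\,h^2(\hat f,f)
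$$
for $n$ independent observations, which is $O(1/n)$ whenever $\dim\F<\infty$.

Fix a positive density $f_0$ on $\R^d$ and a compact set $\Theta\subset\R^d$ with nonempty interior. Put $f_\theta=f_0(\,\cdot-\theta)$ and
$$
\M_q=\bigg\{\sum_{i=1}^q\pi_if_{\theta_i}:\pi_i\ge0,\ \sum_{i=1}^q\pi_i=1,\ \theta_i\in\Theta\bigg\}.
$$
Gassiat and van Handel \cite{GvH} proved, for three times differentiable kernels under integrability conditions, that the balls of $\M_q$ about a \emph{fixed} mixture $f^\star$ have entropy linear in $q$. Their constants depend on $f^\star$ in an uncontrolled way, and they asked whether this dependence can be removed. A minimax statement needs exactly this, as the hardest mixtures change with $n$ and have colliding components.

We find that the answer depends on the kernel.
\begin{enumerate}
\item Under the hypotheses of \cite{GvH} it is negative. For kernels with tails no lighter than exponential, all the classes $\M_q$ are finite-dimensional if and only if $\int(\partial^\alpha f_0)^2/f_0<\infty$ for every $\alpha$ (Theorem \ref{thm:smooth}).
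\item For supersmooth kernels it is positive: $\dim\M_q\asymp q$, for every $d$. We obtain the order of $R_n(\M_q)$ for all $q$ and $n$ (Theorem \ref{thm:super}).
\item For ordinary smooth kernels we find the exact value of $q$ at which the dimension becomes infinite, and the minimax rate for every $q$ (Theorem \ref{thm:ord}).
\end{enumerate}

\begin{example}\label{ex:laplace}
Let $f_0(x)\propto e^{-|x|}$ on $\R^d$. Two components already give three different rates:
$$
nR_n(\M_2)\asymp
\begin{cases}
\log\log n,& d=1,\\
\log\log\log n,& d=2,\\
1,& d\ge3.
\end{cases}
$$
On the line, $nR_n(\M_q)\asymp q\log\log(16n/q^5)$ uniformly in $2\le q\le n^{1/5}$.
\end{example}

As in \cite{GvH}, the local geometry is governed by the positivity of the mixing measure away from the atoms of $f^\star$. There it is exploited through fixed neighborhoods of the atoms and a compactness argument, neither of which survives collisions. For supersmooth kernels we show instead that \emph{all} mixtures lie, up to a small relative error, in one affine space through $f^\star$ of dimension $O(q)$ (Theorem \ref{thm:geom}). The proof needs a nonnegative function that vanishes at the atoms and dominates every test function vanishing there to high order. We construct it, with constants independent of the atoms, from the Ohsawa--Takegoshi extension theorem. For kernels of finite smoothness no such space exists. A tight cluster of atoms can cancel the first moments of an additional atom, and what remains points in a new direction at each distance from the cluster.

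Earlier uniform entropy bounds mainly concern the Gaussian kernel. Doss, Wu, Yang and Zhou \cite{DWYZ} bounded the doubling dimension by a quantity linear in $d$ and superexponential in $q$. Hundrieser and Manole \cite{HM} recently obtained a univariate local bracketing bound that is linear in $q$, and Chen and Wu \cite{CW} computed the local entropy of the nonparametric class. Zhang and Volgushev \cite{ZV} showed that the nonparametric maximum likelihood estimator has a parametric rate at each fixed finite Gaussian or Poisson mixture. Our argument uses no structure special to the Gaussian. The comparison of mixtures with their moments, which underlies the easy half of Theorem \ref{thm:smooth}, goes back to \cite{HK,WY,DWYZ,WMN}. The closest precedents for Theorem \ref{thm:ord} are the rates with a double logarithm for shape-constrained splines in univariate regression \cite{GHZ,SHH}.

\section{From linear approximation to local entropy}\label{sec:general}

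We use two classical facts. The first is the Le Cam--Birg\'e theorem \cite{Bir83,Bir06}: if $n\eps_n^2\ge1$, then
\begin{equation}\label{eq:LB}
\sup_{\eps\ge\eps_n}\Ent(\F,\eps)\le n\eps_n^2
\quad\Longrightarrow\quad R_n(\F)\le C\eps_n^2 .
\end{equation}
The second is Fano's inequality \cite[ch.~2]{Tsy}: if $\F$ contains $K\ge16$ densities $g_i$ with mutual distances at least $\delta$, and $g$ is any density, then
\begin{equation}\label{eq:fano}
\max_i\int\frac{(g_i-g)^2}{g}\le\frac{\log K}{2n}
\quad\Longrightarrow\quad R_n(\F)\ge\frac{\delta^2}{16}.
\end{equation}
We also note that $R_n(\M_q)\ge c/n$ for every kernel, by comparing two translates at Hellinger distance of order $n^{-1/2}$.

Given a positive density $f^\star$, write $\|u\|_\star^2=\int u^2/f^\star$. All our entropy bounds pass through the following lemma. For the related problem of convex hulls of finitely many densities, see \cite{CLMQZ}.

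\begin{lemma}\label{lem:linear}
There are universal constants $\eta_0,C_0>0$ with the following property. Let $V\subset L^2(dx/f^\star)$ be a linear space of dimension $m$, and let $B$ be the set of densities $f$ such that
$$
h(f,f^\star)\le\eps,\qquad \inf_{v\in V}\|f-f^\star-v\|_\star\le\eta_0\eps .
$$
Then a subset of $B$ with mutual distances above $\eps/2$ has at most $e^{C_0m}$ points.
\end{lemma}

\begin{proof}
The set $B$ is convex. Let $P$ be the orthogonal projection on $V$. Then $K=P(B-B)$ is convex and symmetric, and it is bounded because it is bounded in $L^1$. Let $0<t<1$. By comparison of volumes, among more than $(3/t)^m$ points of $B$ there are two, $f$ and $g$, with $P(f-g)\in tK$. Thus
$$
f-g=t(f'-g')+e,\qquad f',g'\in B,\qquad \|e\|_\star\le4\eta_0\eps .
$$
Put $\Psi(u)=\int\min(u^2/f^\star,|u|)$. We have $\Psi(u+v)\le4\Psi(u)+4\Psi(v)$, $\Psi(tu)\le t\Psi(u)$ and $\Psi(f'-f^\star)\le9h^2(f',f^\star)$. Hence $\Psi(f-g)\le C(t+\eta_0^2)\eps^2$.

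The set $E=\{f<f^\star/4\}$ satisfies $\int_Ef^\star\le4\eps^2$. Now $(\sqrt f-\sqrt g)^2$ is at most $\min((f-g)^2/f,|f-g|)$. Applying the Cauchy--Schwarz inequality on the part of $E$ where $|f-g|\le f^\star$, we get
$$
h^2(f,g)\le4\Psi(f-g)+2\eps\,\Psi(f-g)^{1/2}.
$$
This is at most $\eps^2/4$ when $t$ and $\eta_0$ are small enough.
\end{proof}

\section{The dimension of mixtures}

\subsection{Definitions and main results}

We write $f_G=f_0*G$, and $\M$ for the class of all $f_G$ with $G$ a probability measure on $\Theta$. The Fourier transform is $\hat\mu(\xi)=\int e^{-\ii\langle\theta,\xi\rangle}\mu(d\theta)$. Unless stated otherwise, constants $c,C$ and those implied by $\asymp$ depend only on $f_0$ and $\Theta$.

\begin{asptT}
There is $A$ such that $f_\theta\le Af_0$ whenever $|\theta|\le1$.
\end{asptT}

Under this tail condition, $f_0$ is bounded above and locally bounded below, and all members of $\M$ are comparable to $f_0$. On $\M$ the Hellinger metric and all the norms $\|\cdot\|_\star$ are therefore equivalent to the norm of $\cH=L^2(dx/f_0)$. Let $r\in\{0,1,\dots,\infty\}$ be the supremum of the integers $j$ such that all distributional derivatives of $f_0$ of order at most $j$ belong to $\cH$.

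\begin{theorem}\label{thm:smooth}
Suppose that Assumption T holds.
\begin{enumerate}
\item If $2q-1\le r$, then $\dim\M_q<\infty$ and $\sup_n nR_n(\M_q)<\infty$.
\item If $2q-3\ge r$, then $\dim\M_q=\infty$ and $nR_n(\M_q)\to\infty$.
\end{enumerate}
In particular, $\dim\M_q<\infty$ for all $q$ if and only if $r=\infty$.
\end{theorem}

\begin{remark}
Infinite differentiability gives no bound on the growth of the dimension. Let $\varphi$ be any function on the integers, and consider the kernels $g+u$, where $g$ is a Cauchy density and $u$ is smooth, supported in the unit ball, with $\int u=0$ and $|u|<g/2$. The set of $u$ for which $\dim\M_q>\varphi(q)$ for some $q\ge j$ is open in the $C^\infty$ topology, since a finite packing survives small perturbations. It is dense: add to $u$ a small function of high but finite smoothness, apply Theorem \ref{thm:smooth}(2), and mollify. By Baire's theorem, the generic such kernel has $\dim\M_q>\varphi(q)$ infinitely often.
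\end{remark}

Quantitative results thus need a quantitative hypothesis. We follow the customary division into supersmooth and ordinary smooth kernels \cite{Fan}.

\begin{asptS}
There are a constant $A\ge1$ and a nonempty open convex symmetric set $U\subseteq\R^d$ such that $f_0$ extends holomorphically to $\Omega=\R^d+\ii U$, with
$$
\int\frac{|f_0(t-x-\ii y)|^2}{f_0(t)}\,dt\le Ae^{A|x|^2}w(y)^A\qquad(x\in\R^d,\ y\in U),
$$
and one of the following holds.
\begin{itemize}
\item[(S1)] $U=\R^d$, $w(y)=e^{|y|^\rho}$ for some $\rho\ge2$, and $|\hat f_0(\xi)|\ge A^{-1}e^{-A|\xi|^{\rho'}}$, where $\rho'=\rho/(\rho-1)$.
\item[(S2)] $U$ is bounded, $w(y)=1+1/\dist(y,U^c)$, and $|\hat f_0(\xi)|\ge A^{-1}(1+|\xi|)^{-A}e^{-\omega(\xi)}$, where $\omega(\xi)=\sup_{y\in U}\langle y,\xi\rangle$.
\end{itemize}
\end{asptS}

\begin{theorem}\label{thm:super}
Suppose that Assumption S holds. Put $m_n=(\log n/\log\log n)^d$ in case \emph{(S1)} and $m_n=(\log n)^d$ in case \emph{(S2)}. For all $q\ge1$ and $n\ge3$,
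$$
\dim\M_q\asymp q,\qquad R_n(\M_q)\asymp\frac{\min(q,m_n)}{n}.
$$
Suppose moreover that $\|f-f^\star\|_\star\le Ch(f,f^\star)$ for all $f,f^\star\in\M$. If the data have density $f^\star\in\M_q$, then every estimator $\hat f\in\M$ whose likelihood is at least that of $f^\star$ satisfies $\mathbf{E}\,h(\hat f,f^\star)\le C\sqrt{q/n}$.
\end{theorem}

The last assertion applies to maximum likelihood over $\M_q$, and also over $\M$, which requires no knowledge of $q$.

\begin{example}
For the standard Gaussian, the integral in Assumption S equals $e^{|x|^2+|y|^2}$, so (S1) holds with $\rho=2$.

The isotropic stable density of index $\alpha\in(1,2)$ satisfies (S1) with $\rho'=\alpha$. Indeed $f_0\asymp(1+|x|)^{-d-\alpha}$, and $e^{\langle y,\xi\rangle-|\xi|^\alpha}$ has norm at most $Ce^{C|y|^\rho}$ in the Sobolev space $H^{(d+\alpha)/2}$.

The Student densities $f_0\propto(1+|x|^2)^{-(\nu+d)/2}$, among them the Cauchy density, satisfy (S2) with $U$ the unit ball. Here $|f_0(x+\ii y)|\le(1-|y|^2)^{-(\nu+d)/2}f_0(x)$, and $\hat f_0$ is a multiple of $|\xi|^{\nu/2}K_{\nu/2}(|\xi|)$.

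The logistic density satisfies (S2) with $U=(-\pi,\pi)$, since $|f_0(x+\ii y)|\le f_0(x)/\cos^2(y/2)$ and $\hat f_0(\xi)=\pi\xi/\sinh\pi\xi$.

The additional hypothesis of Theorem \ref{thm:super} holds in all these cases: by \cite[Theorem 21]{JPW} for the Gaussian, and by Assumption T for the others.
\end{example}

\begin{asptO}
Assumption T holds, $|\hat f_0(\xi)|\asymp(1+|\xi|)^{-\beta}$ for some $\beta$, and outside some ball $f_0$ is smooth with $|\partial^\alpha f_0|\le C_\alpha f_0$ for all $\alpha$.
\end{asptO}

As $f_0\in L^2$, we have $\beta>d/2$. Put
$$
s=\beta-d/2,\qquad k=\lceil s/2\rceil .
$$
Call $q$ \emph{subcritical} if $q\le k$. Call it \emph{critical} if $s$ is an even integer and $q>k$, or if $s$ is an odd integer and $q=k+1$. Call it \emph{supercritical} in all other cases.

\begin{theorem}\label{thm:ord}
Suppose that Assumption O holds. Then $\dim\M_q<\infty$ if and only if $q$ is subcritical. Moreover:
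\begin{enumerate}
\item If $q$ is subcritical, $R_n(\M_q)\asymp1/n$.
\item If $q$ is critical, $R_n(\M_q)\asymp(\log\log\log n)/n$ for large $n$, with constants that may depend on $q$.
\item Uniformly over supercritical $q$ and $n\ge q^{1+2\beta/d}$,
$$
R_n(\M_q)\asymp\frac qn\log\log\frac{16n}{q^{1+2\beta/d}} .
$$
\end{enumerate}
\end{theorem}

\begin{example}
The Mat\'ern densities, given by $\hat f_0(\xi)=(1+|\xi|^2)^{-\beta/2}$ with $\beta>d$, satisfy Assumption O. The choice $\beta=d+1$ gives Example \ref{ex:laplace}. The choice $d=1$, $\beta=6$ gives
$$
f_0(x)=\tfrac1{16}(3+3|x|+x^2)e^{-|x|}.
$$
This kernel is $C^4$, and its first three derivatives are bounded by $Cf_0$, so it satisfies Assumption A of \cite{GvH}. Yet $\dim\M_q=\infty$ for $q\ge4$. The dependence on $f^\star$ in \cite{GvH} therefore cannot be removed.
\end{example}

\begin{remark}
We do not track the dependence on $d$ and $\Theta$, nor that on $q$ in Theorem \ref{thm:ord}(2). The borderline $r=2q-2$ of Theorem \ref{thm:smooth} is settled here only under Assumption O, where the dimension is finite.
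\end{remark}

\subsection{The local geometry of supersmooth mixtures}\label{sec:geom}

Assumption S is in force here and in the next section.

\begin{theorem}\label{thm:geom}
For every $q\ge1$, $f^\star\in\M_q$ and $0<\eta\le1/2$, there is a linear space $V\subset L^2(dx/f^\star)$ of dimension at most $C(q+\log^d(1/\eta))$ such that
$$
\inf_{v\in V}\|f-f^\star-v\|_\star\le\eta\,\|f-f^\star\|_{L^1}\qquad\text{for all }f\in\M .
$$
\end{theorem}

We need the Ohsawa--Takegoshi theorem \cite{OT}, in the form for unbounded domains proved in \cite{Ohs}, and only for extension from a point. It states that if $\Omega\subseteq\mathbb{C}^d$ is pseudoconvex, $\varphi$ is plurisubharmonic on $\Omega$ and $\varphi(z_0)>-\infty$, then there is a holomorphic $a$ on $\Omega$ with
\begin{equation}\label{eq:OT}
a(z_0)=1,\qquad\int_\Omega\frac{|a(z)|^2e^{-\varphi(z)}}{(1+|z-z_0|^2)^{d+1}}\,dz\le C_d\,e^{-\varphi(z_0)} .
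\end{equation}
Our tube $\Omega$ is convex, hence pseudoconvex. The use of \eqref{eq:OT} to bound a Bergman kernel from below is borrowed from Demailly \cite{Dem}.

\begin{lemma}\label{lem:major}
There is an integer $m\ge4d$ with the following property. For every finite $S\subset\Theta$ there is a continuous integrable $M\ge0$ on $\R^d$, vanishing on $S$, such that:
\begin{enumerate}
\item $|g|^{2d/m}\le CM$ on $\Theta$ for every holomorphic $g$ on $\Omega$ that vanishes to order $m$ on $S$ and satisfies $|g(x+\ii y)|\le w(y)^{2A}$;
\item $|\hat M(\xi)|\le Ce^{-2A|\xi|^{\rho'}}$ in case \emph{(S1)}, and $|\hat M(\xi)|\le C(1+|\xi|)^Ce^{-\omega(\xi)}$ in case \emph{(S2)}.
\end{enumerate}
The constants do not depend on $S$ or on its cardinality.
\end{lemma}

\begin{proof}
Put $\kappa=2d/m$. Consider the Hilbert space of holomorphic functions $a$ on $\Omega$ that vanish on $S$, with norm
$$
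\|a\|^2=\int_\Omega|a(z)|^2\,w(\operatorname{Im}z)^{-2A\kappa}(1+|z|^2)^{-d-1}dz .
$$
Let $K$ be its reproducing kernel, so that $K(z,z)=\sup_{\|a\|\le1}|a(z)|^2$. Define
$$
M(z)=K(z,\bar z)\,e^{-\kappa z\cdot z},\qquad z\cdot z=\textstyle\sum_jz_j^2 .
$$
This function is holomorphic on $\Omega$, nonnegative on $\R^d$, and zero on $S$.

Let $g$ be as in (1), and let $\theta\in\Theta$ with $g(\theta)\ne0$. Apply \eqref{eq:OT} with $z_0=\theta$ and $\varphi=\kappa\log|g|$. Near a point $x\in S$ we have $e^{-\varphi(z)}\ge c|z-x|^{-2d}$, which is not integrable on $\mathbb{C}^d$. So $a$ vanishes on $S$. As $e^{-\varphi}\ge w^{-2A\kappa}$, we also have $\|a\|^2\le C|g(\theta)|^{-\kappa}$. Hence $K(\theta,\theta)\ge c|g(\theta)|^\kappa$, which proves (1).

For (2), we use $|K(z,\bar z)|^2\le K(z,z)K(\bar z,\bar z)$ and the submean inequality for $|a|^2$ on the ball about $z=x+\ii y$ of radius $\frac12\min(1,\dist(y,U^c))$. This gives
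$$
|M(x+\ii y)|\le C_\kappa e^{-\kappa|x|^2/2}W(y),\qquad
W(y)=\begin{cases}e^{B\kappa|y|^\rho}&\text{in (S1)},\\ w(y)^{2d+2A}&\text{in (S2)},\end{cases}
$$
where $B=2^{\rho+1}A+2$ does not depend on $\kappa$. Shifting the contour yields $|\hat M(\xi)|\le C_\kappa W(y)e^{-\langle y,\xi\rangle}$ for every $y\in U$. In case (S1), take $y=3A|\xi|^{\rho'-2}\xi$, and fix $m$ so large that $B\kappa(3A)^\rho\le A$. In case (S2), take $m=4d$ and $y=(1-\frac1{2+|\xi|})y_0$, where $y_0\in\bar U$ satisfies $\langle y_0,\xi\rangle=\omega(\xi)$. By convexity, $w(y)\le C(1+|\xi|)$.
\end{proof}

In case (S2), the bound on $\hat M$ misses $|\hat f_0|$ by a polynomial factor. The next lemma shows that this factor matters only at frequencies $O(q)$.

\begin{lemma}\label{lem:extra}
Assume \emph{(S2)}. Let $G,G^\star$ be probability measures on $\Theta$, where $G^\star$ has at most $q$ support points, and let $\mu=G-G^\star$. Then
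$$
|\hat\mu(\xi)|\le C^qe^{\omega(\xi)/2}\,\Gamma,\qquad\Gamma=\sup_{|\zeta|\le q}|\hat\mu(\zeta)| .
$$
\end{lemma}

\begin{proof}
Fix $0<\lambda\le1/2$ with $\lambda|\theta|\le1$ on $\Theta$. Write $\xi=te$ with $t\ge0$ and $|e|=1$, and put $v(\theta)=\sin(\lambda\langle e,\theta\rangle)\in I=[-\sin1,\sin1]$. Expanding the sine in exponentials gives $|\int v^jd\mu|\le\Gamma$ for $j\le2q$. Let $v_1,\dots,v_{2q}$ list the values of $v$ at the atoms of $G^\star$, each an even number of times, and put $p_j=\prod_{i\le j}(v-v_i)$. Then $|\int p_jd\mu|\le2^j\Gamma$.

We have $\hat\mu(\xi)=\int F(v)\,d\mu$ for $F(v)=\exp(-\ii t\lambda^{-1}\arcsin v)$. For a small constant $b>0$, $F$ is holomorphic and bounded by $e^{Cbt}\le e^{\omega(\xi)/2}$ within distance $b$ of $I$. Its divided differences of order $j$ on $I$ are thus at most $b^{-j}e^{\omega(\xi)/2}$. Newton's formula reads
$$
F(v)=\sum_{j<2q}F[v_1,\dots,v_{j+1}]\,p_j+F[v_1,\dots,v_{2q},v]\,p_{2q}.
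$$
The function $p_{2q}$ is nonnegative and vanishes $G^\star$-a.s. So the integral of the last term against $\mu$ is at most $b^{-2q}e^{\omega(\xi)/2}\int p_{2q}d\mu$ in modulus. It remains to sum the terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
Let $f^\star=f_{G^\star}$, let $S$ be the support of $G^\star$, and take $m$ and $M$ from Lemma \ref{lem:major}. Let $f=f_G$, $\mu=G-G^\star$ and $\Delta=\|f-f^\star\|_{L^1}$.

\textbf{Step 1.} We claim that
\begin{equation}\label{eq:Mint}
\int M\,dG\le Cq^C\Delta .
\end{equation}
As $M$ vanishes on $S$, the left side equals $\int M\,d\mu\le\int|\hat M||\hat\mu|\,d\xi$. We have $|\hat f_0\hat\mu|\le\Delta$, which proves the claim in case (S1). In case (S2), the same inequality bounds the integral over $|\xi|\le C_1q$ by $C(C_1q)^C\Delta$. It also gives $\Gamma\le C^q\Delta$. By Lemma \ref{lem:extra}, the remaining integral is at most
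$$
C^q\Delta\int_{|\xi|>C_1q}(1+|\xi|)^Ce^{-\omega(\xi)/2}d\xi ,
$$
which is at most $\Delta$ if the constant $C_1$ is large enough.

\textbf{Step 2.} By Assumption S and the convexity of $1/x$, the map $z\mapsto f_z$ satisfies $\|f_{x+\ii y}\|_\star\le Ce^{A|x|^2}w(y)^{A/2}$. It is therefore holomorphic with values in $L^2(dx/f^\star)$. Choose $b>0$ such that the complex $2b$-neighborhood of $\Theta$ is relatively compact in $\Omega$, and fix a finite $b$-net $Y\subset\Theta$. For an integer $N$, let $V$ be spanned by
$$
\{\partial^\alpha f_\theta:\theta\in S,\ |\alpha|<m\}\cup\{\partial^\alpha f_\theta:\theta\in Y,\ |\alpha|<N\}.
$$
Then $\dim V\le C(q+N^d)$.

Let $u$ be a unit vector orthogonal to $V$, and put $g(z)=\int uf_z/f^\star$. The function $g_1(z)=g(z)e^{-Az\cdot z}$ is bounded by $Cw(\operatorname{Im}z)^{2A}$. It vanishes to order $m$ on $S$ and to order $N$ on $Y$. The Schwarz lemma gives
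\begin{equation}\label{eq:schwarz}
|g_1|\le C2^{-N}\quad\text{on }\Theta .
\end{equation}
As $\kappa=2d/m\le1/2$, Lemma \ref{lem:major} now yields
$$
|g|\le C|g_1|^{1-\kappa}|g_1|^\kappa\le C2^{-N/2}M\quad\text{on }\Theta .
$$
By \eqref{eq:Mint}, the inner product of $u$ with $f-f^\star$ satisfies
$$
\bigg|\int g\,d\mu\bigg|=\bigg|\int g\,dG\bigg|\le C2^{-N/2}q^C\Delta .
$$
Take the supremum over $u$, and choose $N$ of order $\log(q/\eta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:super}}

\textbf{Step 1} (\emph{upper bounds}).
As $\|f-f^\star\|_{L^1}\le2h(f,f^\star)$, Theorem \ref{thm:geom} and Lemma \ref{lem:linear} give $\dim\M_q\le Cq$.

By \eqref{eq:schwarz}, every member of $\M$ lies within $C2^{-N}$ of a space of dimension $CN^d$. In case (S1) we can use derivatives at the origin instead. The Schwarz lemma on a ball of radius $N^{1/\rho}$ then improves the error to $Ce^{-cN\log N}$. In both cases Lemma \ref{lem:linear} gives $\Ent(\M_q,\eps)\le Cm_n$ for $\eps\ge n^{-1/2}$. The upper bound on the risk follows from \eqref{eq:LB}.

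\textbf{Step 2} (\emph{lower bounds}).
Fix $q$ distinct atoms and vary their weights. The Hellinger metric is then locally asymptotic to a Euclidean norm in dimension $q-1$, so $\dim\M_q\ge c(q-1)$. Also $\dim\M_1\ge\log2$ by continuity.

For the risk, we may assume that $\min(q,m_n)$ is large. Take in $\Theta$ a cubic grid of $a^d$ points $\theta_j$ with spacing $c/a$, and let $\mu=\sum_jc_j\delta_{\theta_j}$. For $0<\lambda\le1$, Lagrange interpolation in each of the variables $e^{-\ii\lambda\theta^l}$, $l\le d$, gives
$$
\max_j|c_j|\le(C/\lambda)^{da}\sup_{|\xi|\le\lambda a\sqrt d}|\hat\mu(\xi)| .
$$
Take $\lambda=1/a$ in case (S1) and $\lambda=1$ in case (S2). We get $\max_j|c_j|\le\Lambda_a\|f_0*\mu\|_{L^1}$, with $\Lambda_a=e^{Ca\log a}$ and $\Lambda_a=e^{Ca}$ respectively. Choose $a$ with $a^d\le q$, $\Lambda_a\le n^{1/4}$ and $a^d\asymp\min(q,m_n)$.

Let $f^\star$ have equal weights on the grid, and let $\eps^2=ca^d/n$. If $\sum c_j=0$ and $\|f_0*\mu\|_\star\le\eps$, then $|c_j|\le a^{-d}/2$. So $f^\star+f_0*\mu$ belongs to $\M_q$ and lies between $f^\star/2$ and $3f^\star/2$. This Euclidean ball contains $2^{a^d-1}$ points that are $\eps/2$ apart, and \eqref{eq:fano} gives $R_n(\M_q)\ge ca^d/n$.

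\textbf{Step 3} (\emph{maximum likelihood}).
Let $P_n$ be the empirical measure and $P$ the law of the data. Put
$$
\mathcal U=\{f/f^\star-1:f\in\M,\ \|f-f^\star\|_\star\le\eps\},\qquad
Z=\sup_{u\in\mathcal U}|(P_n-P)\log(1+u/2)| .
$$
Suppose that $\|\hat f-f^\star\|_\star>\eps$, and let $u\in\mathcal U$ be the positive multiple of $\hat f/f^\star-1$ with norm $\eps$ in $L^2(P)$. By concavity, $P_n\log(1+u/2)\ge0$. On the other hand,
$$
-P\log(1+u/2)\ge h^2(f^\star,(1+u/2)f^\star)\ge c\eps^2 .
$$
Hence $Z\ge c\eps^2$.

The map $u\mapsto\log(1+u/2)$ is $1$-Lipschitz on $[-1,\infty)$. Symmetrization and contraction \cite[Theorem 4.12]{LT} give
$$
\mathbf{E}Z^2\le C\,\mathbf{E}\sup_{u\in\mathcal U}\bigg|\frac1n\sum_{i\le n}\sigma_iu(X_i)\bigg|^2
$$
with independent signs $\sigma_i$. By continuity in $G$, a countable subset of $\mathcal U$ suffices in the supremum. Let $V_0=\{0\}$, and let $V_j$ be the sum of the spaces of Theorem \ref{thm:geom} for $\eta=2^{-1},\dots,2^{-j}$. The component of $uf^\star$ in $V_j\ominus V_{j-1}$ has norm at most $2^{1-j}\eps$. Therefore
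$$
(\mathbf{E}Z^2)^{1/2}\le C\eps\sum_{j\ge1}2^{-j}\sqrt{\dim V_j/n}\le C\eps\sqrt{q/n}.
$$
Thus $\mathbf{P}(\|\hat f-f^\star\|_\star>\eps)\le Cq/(n\eps^2)$. Integrating in $\eps$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:smooth}}

By Assumption T, translations act on $\cH$ as a strongly continuous group. Hence $\theta\mapsto f_\theta\in\cH$ is of class $C^r$. Note that $\langle u,f_0\rangle_\cH=\int u$ and $\|u\|_{L^1}\le\|u\|_\cH$. Constants in this section may depend on $q$.

\textbf{Step 1} (\emph{finite dimension}).
Let $N=2q-1\le r$. Let $\mu$ be a signed measure on points $\theta_0,\dots,\theta_N\in\Theta$, and put $|\mu|_N=\max_{|\alpha|\le N}|\int\theta^\alpha d\mu|$. A function $F$ of class $C^N$ agrees at these points with its Kergin interpolant \cite{Mic},
$$
\theta\mapsto\sum_{j=0}^N\int_{\Sigma_j}D^jF\Big(\sum_{i\le j}\lambda_i\theta_i\Big)[\theta-\theta_0,\dots,\theta-\theta_{j-1}]\,d\lambda ,
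$$
where $\Sigma_j$ is the $j$-simplex. Hence $\|\int F\,d\mu\|\le C\|F\|_{C^N}|\mu|_N$, the $C^N$ norm being taken on a ball that contains $\Theta$. In particular, $\|f_0*\mu\|_\cH\le C|\mu|_N$.

The reverse inequality also holds. If not, there are such measures $\mu_n$ with $|\mu_n|_N=1$ and $\|f_0*\mu_n\|_\cH\to0$. The entire functions $\hat\mu_n$ are locally bounded on $\mathbb{C}^d$, by the same estimate. They tend to zero on a real neighborhood of the origin where $\hat f_0\neq0$. So all their derivatives at the origin tend to zero, a contradiction.

Thus the moment map embeds $\M_q$ in a Euclidean space with bounded distortion. Part (1) follows from this and \eqref{eq:LB}.

\textbf{Step 2} (\emph{infinitely many directions}).
Let $r\le2q-3$, and assume that $0$ is interior to $\Theta$. By polarization, there is a unit vector $e$ with $\partial_e^{r+1}f_0\notin\cH$. Let $E$ be the span of $f_0,\partial_ef_0,\dots,\partial_e^rf_0$. For small $t>0$, let $u_t$ be the component of $f_{te}$ orthogonal to $E$, normalized to unit length. We claim that $u_t$ has no limit point as $t\downarrow0$.

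Indeed, with $v=-\ii\langle e,\xi\rangle$, we can write
$$
\hat u_t(\xi)=\hat f_0(\xi)\bigg\{\sum_{j\le r}b_j(t)v^j+b_{r+1}(t)\,\frac{e^{tv}-\sum_{j\le r}(tv)^j/j!}{t^{r+1}/(r+1)!}\bigg\}.
$$
The fraction tends to $v^{r+1}$ locally uniformly. As $|\hat u_t|\le1$, and the powers of $v$ are linearly independent near the origin, the coefficients stay bounded. A limit point $u$ is therefore a combination of the $\partial_e^jf_0$ with $j\le r+1$. The top coefficient must vanish, because $u\in\cH$. So $u\in E$, which is impossible for a unit vector orthogonal to $E$.

Consequently there are $\gamma>0$ and a sequence $t_i$ such that the $u_{t_i}$ have mutual distances at least $4\gamma$.

\textbf{Step 3} (\emph{many directions at one mixture}).
Fix $K$. For small $\ell>0$, let $f^\star$ have equal weights at the $q-1$ points $j\ell e$, $0\le j\le q-2$. Let $E_\ell$ be spanned by the $f_{j\ell e}$ and, if $r\ge1$, the $\partial_ef_{j\ell e}$. Since $r+1\le2(q-1)$, the space $E_\ell$ contains divided differences of $t\mapsto f_{te}$ of every order up to $r$. So each member of $E$ is a limit of members of $E_\ell$ as $\ell\to0$.

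For small $\ell$ we can thus find, for each $i\le K$, a function
$$
u_i'=a_if_{t_ie}+v_i,\qquad a_i>0,\quad v_i\in E_\ell,\qquad\|u_i'-u_{t_i}\|_\cH\le\gamma .
$$
Projecting along $f_0\in E_\ell$, we may assume that $\int u_i'=0$. Now add an atom of weight $\eps a_i$ at $t_ie$, and move the weights and atoms of $f^\star$ by $O(\eps)$. This produces a member of $\M_q$ equal to $f^\star+\eps u_i'+o(\eps)$ in $\cH$.

For all small $\eps$ we obtain $K$ mixtures within $(1+2\gamma)\eps$ of $f^\star$ and at least $\gamma\eps$ apart. As $\gamma$ does not depend on $K$, the dimension is infinite. Taking $\eps^2=c(\log K)/n$ in \eqref{eq:fano} gives $\liminf nR_n(\M_q)\ge c'\log K$ for every $K\ge16$. \qed

\subsection{The local geometry of ordinary smooth mixtures}\label{sec:ordgeom}

Assumption O is in force from now on. We write
$$
\|\mu\|^2=\int|\hat\mu(\xi)|^2(1+|\xi|)^{-2\beta}d\xi
$$
for the norm of $H^{-\beta}$. For distributions $\mu\in H^{-\beta}$ supported in a fixed ball,
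\begin{equation}\label{eq:equiv}
\|f_0*\mu\|_\cH\asymp\|\mu\| .
\end{equation}
Indeed, $\|f_0*\mu\|_{L^2}\asymp\|\mu\|$ by Plancherel's theorem, and $f_0$ is bounded above and locally bounded below. For large $|x|$, pairing $\mu$ with a cutoff of $f_0(x-\cdot\,)$ gives $|f_0*\mu(x)|\le Cf_0(x)\|\mu\|$. We can therefore work with mixing measures in $H^{-\beta}$. Note that $r=\lceil s\rceil-1$ and $r\le2k-1$.

A \emph{bump} on a ball of radius $\rho\le C$ is a function $\psi$ supported in the ball with $|\partial^\alpha\psi|\le C_\alpha\rho^{s-|\alpha|}$ for all $\alpha$. For a cube $Q$ of side $\ell(Q)\le C$, the \emph{nodes} of $Q$ are the points of a regular grid in $Q$ with $\lceil\beta\rceil+1$ points per side. Given a measure $G$, let $I_QG$ be the signed measure on the nodes that agrees with $G|_Q$ on polynomials of degree at most $\lceil\beta\rceil$ in each variable. The next two estimates are standard; the second, like the partition in Step 1 of section \ref{sec:ordproof}, follows Birman and Solomyak \cite{BS}.

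\begin{lemma}\label{lem:tools}
\emph{(1)} Let $\psi_i$ be bumps on balls such that, for each $j$, the balls with radius in $(2^{-j-1},2^{-j}]$ have bounded overlap. Then $\sum_i|\int\psi_id\mu|^2\le C\|\mu\|^2$.

\emph{(2)} For a positive measure $G$ and finitely many disjoint cubes $Q$,
$$
\Big\|\sum_Q(G|_Q-I_QG)\Big\|^2\le C\sum_QG(Q)^2\ell(Q)^{2s}.
$$
\end{lemma}

\begin{proof}
(1) Let $g_j$ be the sum of $c_i\psi_i$ over the balls of generation $j$, and $\gamma_j^2$ the corresponding sum of $c_i^2$. Then $\|g_j\|_{H^l}\le C2^{j(l-\beta)}\gamma_j$ for $l=0$ and $l=\lfloor\beta\rfloor+1$. The part of $g_j$ at frequencies of order $2^{j'}$ thus has $H^\beta$ norm at most $C2^{-c|j-j'|}\gamma_j$. Young's inequality gives $\|\sum g_j\|_{H^\beta}^2\le C\sum c_i^2$, and the claim follows by duality.

(2) Let $|g|_Q$ be the Sobolev--Slobodeckij seminorm of order $\beta$ on $Q$. By the Bramble--Hilbert lemma \cite{DS} and Sobolev embedding, $g$ is uniformly within $C\ell(Q)^s|g|_Q$ on $Q$ of a polynomial of degree less than $\beta$. The measure $G|_Q-I_QG$ annihilates this polynomial and has total variation at most $CG(Q)$. As $\sum_Q|g|_Q^2\le C\|g\|_{H^\beta}^2$, the claim again follows by duality.
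\end{proof}

For a point $x$, a unit vector $e$ and $0<t\le C$, define the normalized Taylor remainder $T_t=T_{x,e,t}$ by
$$
T_t(g)=t^{-s}\bigg\{g(x+te)-\sum_{j\le r}\frac{t^j}{j!}\,\partial_e^jg(x)\bigg\}.
$$
It satisfies $|\hat T_t(\xi)|\le Ct^{-s}\min(|t\xi|^r,|t\xi|^{r+1})$. If $s$ is an integer and $t<t'$, we also have $|\hat T_t-\hat T_{t'}|\le C|\xi|^s\min(|t'\xi|,1,|t\xi|^{-1})$. Integration gives
\begin{equation}\label{eq:T}
\|T_t\|^2\le C(1+|\log t|),\qquad\|T_t-T_{t'}\|^2\le C(1+|\log(t/t')|)
\end{equation}
for every $s$. In the same way,
\begin{equation}\label{eq:Tbdd}
\|T_t\|\le C\ \text{ if }s\notin\mathbb{Z},\qquad\|T_{x,e,t}+T_{x,-e,t}\|\le C\ \text{ if }s\text{ is odd},
\end{equation}
since in the latter case the terms of order $s$ cancel.

The three regimes are separated by the following lemma. It says that, outside the supercritical case, an atom can be heavy only near finitely many distinguished distances from the atoms of the center.

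\begin{lemma}\label{lem:scales}
Let $q$ be subcritical or critical, let $G^\star$ be a probability measure supported on a set $S\subset\Theta$ of at most $q$ points, and let $\eps>0$. There is a nonempty set $\Lambda\subset(0,\diam\Theta]$ of at most $C$ numbers with the following property. Let $G$ be a probability measure on at most $q$ points of $\Theta$ with $\|G-G^\star\|\le\eps$. If $G$ has an atom $\theta$ of weight $p$ at distance $t>0$ from $S$, and $D=\min_{\lambda\in\Lambda}|\log_2(t/\lambda)|$, then
$$
pt^s\le\begin{cases}C\eps\,2^{-cD}&\text{if $q$ is subcritical},\\ C\eps\,(1+D)^{-1/2}&\text{if $q$ is critical}.\end{cases}
$$
The constants may depend on $q$.
\end{lemma}

\begin{proof}
Put $\gamma=s-2k+2>0$. For nonempty $S'\subseteq S$, define
$$
b(S')=\min_{z_1,\dots,z_{k-1}\in\R^d}\int_{S'}\prod_{j<k}|\theta'-z_j|^2\,G^\star(d\theta'),
$$
and define $t(S')\in(0,\infty]$ by $b(S')=\eps\,t(S')^{-\gamma}$. The minimum is attained in the convex hull of $S'$. Let $\Lambda$ consist of $\diam\Theta$, the distances between distinct points of $S$, and those $t(S')$ that do not exceed $\diam\Theta$.

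Testing $G-G^\star$ against a nonnegative bump that misses $S$ shows that every atom $\theta'$ of $G$ satisfies
\begin{equation}\label{eq:atom}
G(\{\theta'\})\dist(\theta',S)^s\le C\eps .
\end{equation}
We may therefore assume that $D$ is large. Translate so that the point of $S$ nearest to $\theta$ is the origin, and write $\theta=te$. Put $\rho=2^Dt\le\diam\Theta$ and $u=2^{-D/2}t$. Then $S$ splits into a set $S'$ within distance $2^{-D}t$ of the origin and a set at distance at least $\rho$. Fix a smooth function $\chi$, radial and nonincreasing, that equals $1$ on $B(0,1/4)$ and $0$ outside $B(0,1/2)$.

\textbf{Step 1.} We claim that either $pt^s\le C\eps2^{-\gamma D}$, or $G$ has at least $k$ atoms in $B(0,u)$.

For $z_j\in B(0,t)$, let $P=\chi(\cdot/\rho)\prod_{j<k}|\cdot-z_j|^2\ge0$. As $\rho^\gamma P$ is a bump,
\begin{equation}\label{eq:P}
\bigg|\int P\,dG-\int_{S'}\prod_{j<k}|\theta'-z_j|^2\,G^\star(d\theta')\bigg|\le C\eps\rho^{-\gamma}.
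\end{equation}
The minimizing $z_j$ give $pt^{2k-2}\le Cb(S')+C\eps\rho^{-\gamma}$. If $t(S')\ge t$, then $t(S')\ge\rho$, and we obtain $pt^s\le C\eps2^{-\gamma D}$.

Otherwise $t(S')\le2^{-D}t$, so $b(S')\ge\eps\,2^{\gamma D/2}u^{-\gamma}$. Suppose that $G$ has fewer than $k$ atoms in $B(0,u)$. Choose $z_j\in B(0,u)$ so as to include all of them. Any other atom $\theta'$ in the support of $P$ has $\dist(\theta',S)\ge|\theta'|/2\ge u/2$. By \eqref{eq:atom} it contributes at most $C\eps u^{-\gamma}$ to $\int P\,dG$. Then \eqref{eq:P} gives $b(S')\le C\eps u^{-\gamma}$, which is false for large $D$. This proves the claim.

If $q\le k$, the second alternative is impossible, as $\theta\notin B(0,u)$. This settles the subcritical case.

\textbf{Step 2.} Let $q$ be critical, so that $s$ is an integer. By Step 1, we may assume that either $s$ is even, or $\theta$ is the only atom of $G$ outside $B(0,u)$. With $m=\lfloor D/3\rfloor$, put
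$$
\psi_j=\langle\,\cdot\,,e\rangle^s\chi(\cdot/2^jt),\qquad g=\frac1m\sum_{j=2}^{m+1}(\psi_j-\psi_{-j}).
$$
The $\psi_j$ are bumps at distinct scales, so $|\int g\,d(G-G^\star)|\le C\eps/\sqrt m$ by Lemma \ref{lem:tools}(1). The function $g$ vanishes on $S$ and on $B(0,u)$, and $g(\theta)=t^s$. If $s$ is even, then $g\ge0$. In both cases $\int g\,d(G-G^\star)\ge pt^s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ord}}\label{sec:ordproof}

For the upper bounds, fix $G^\star$ with at most $q$ atoms, $0<\eps\le C$, and a small constant $\eta$. We shall find $L$ linear spaces of dimension at most $m$ such that $G-G^\star$ lies within $C\eta\eps$ of one of them, whenever $G$ has at most $q$ atoms and $\|G-G^\star\|\le\eps$. By \eqref{eq:equiv} and Lemma \ref{lem:linear}, this gives $\Ent(\M_q,c\eps)\le\log L+Cm$.

\textbf{Step 1} (\emph{upper bound for all $q$}).
Consider the half-open dyadic subcubes of a fixed cube containing $\Theta$. Put $\tau=\eps/\sqrt q$, and call $Q$ \emph{heavy} if $G^\star(3Q)\ell(Q)^s>\tau$. The parent of a heavy cube is heavy. The number of heavy cubes in generation $j$ is at most
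$$
C\min(2^{jd},\,q,\,2^{-js}/\tau).
$$
Summing over $j$, we find that the maximal cubes that are not heavy form a partition $\mathcal P$ with
$$
\#\mathcal P\le Cq\log\big(e+1/(\eps q^{\beta/d})\big).
$$
Write $G^\star=\sum\pi_i\delta_{\theta_i}$. If $Q\in\mathcal P$ and $\theta_i\in3Q$, then $\pi_i\ell(Q)^s\le\tau$, and each generation contains boundedly many such $Q$. Summing a geometric series,
$$
\sum_{Q\in\mathcal P}G^\star(3Q)^2\ell(Q)^{2s}\le\tau\sum_i\sum_{Q\in\mathcal P:\,\theta_i\in3Q}\pi_i\ell(Q)^s\le Cq\tau^2=C\eps^2 .
$$
Take bumps $0\le\psi_Q\le\ell(Q)^s$, supported in $3Q$ and equal to $\ell(Q)^s$ on $Q$. By positivity,
$$
G(Q)\ell(Q)^s\le\Big|\int\psi_Q\,d(G-G^\star)\Big|+G^\star(3Q)\ell(Q)^s .
$$
Lemma \ref{lem:tools}(1) now gives $\sum_{Q\in\mathcal P}G(Q)^2\ell(Q)^{2s}\le C\eps^2$.

Divide each $Q\in\mathcal P$ into boundedly many cubes of side at most $\eta^{1/s}\ell(Q)$. At most $q$ of the small cubes carry an atom of $G$. By Lemma \ref{lem:tools}(2), $G-G^\star$ lies within $C\eta\eps$ of the span of $G^\star$ and the point masses at their nodes. This span has dimension at most $Cq$. The number of ways to choose the occupied cubes is at most $(C+C\#\mathcal P/q)^q$. Hence
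$$
\Ent(\M_q,\eps)\le Cq\log\log\big(16+1/(\eps q^{\beta/d})\big),
$$
and \eqref{eq:LB} gives the upper bound in (3).

\textbf{Step 2} (\emph{upper bounds for subcritical and critical $q$}).
Constants may now depend on $q$. Let $V_0$ be spanned by the $\partial^\alpha\delta_x$ with $x\in S$ and $|\alpha|\le r$. Take an atom $\theta=x+te\notin S$ of $G$ with weight $p$, where $x\in S$ is nearest to $\theta$. Then $p\delta_\theta=pt^sT_t$ modulo $V_0$. If $t\le(\eta\eps)^{2/s}$, this has norm at most $C\eta\eps$ by \eqref{eq:T}, and we discard it.

Otherwise write $t=\lambda2^{\pm D}$ as in Lemma \ref{lem:scales}, so that $D\le C\log(e+1/\eps)$. We replace $t$ by $t'=\lambda2^{\pm D'}$, where $D'$ is chosen as follows. If $D$ is below a large constant depending on $\eta$, take $D'=D$. Above this constant, take $D'=0$ in the subcritical case; in the critical case, round $D$ down to a power of $1+\eta^2$. By Lemma \ref{lem:scales} and \eqref{eq:T},
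$$
pt^s\|T_t-T_{t'}\|\le C\eta\eps .
$$
All the possible values of $t'$ lie in $K$ dyadic intervals that do not depend on $G$. Here $K\le C$ in the subcritical case, and $K\le C\log\log(16+1/\eps)$ in the critical case.

Modulo $V_0$, we have $pt^sT_{t'}=p'\delta_{x+t'e}$, where $p'(t')^s=pt^s\le C\eps$. The corresponding annuli about the points of $S$ are covered by $CK$ cubes of side at most $\eta^{1/s}t'$. By Lemma \ref{lem:tools}(2), $p'\delta_{x+t'e}$ lies within $C\eta\eps$ of a measure on the nodes of one such cube. Treating each atom in this way gives $L\le(CK)^q$ and $m\le C$.

Thus $\dim\M_q<\infty$ in the subcritical case, and $\Ent(\M_q,\eps)\le C(1+\log K)$ in the critical case. With \eqref{eq:LB}, this proves (1) and the upper bound in (2).

\textbf{Step 3} (\emph{a cluster that hides an atom}).
Let $\sigma$ be uniform on $k$ distinct points of $(-\frac12,\frac12)$, with $\sigma=\delta_0$ if $k=1$. The map from weights and atoms to the moments of orders $0,\dots,2k-1$ is a local diffeomorphism at $\sigma$, as its Jacobian is a confluent Vandermonde determinant times the weights. So for small $y\in\R^{2k}$ there is a positive $k$-atomic measure $\sigma_y$ on $[-1,1]$ whose moments exceed those of $\sigma$ by $y$. Its weights and atoms move by $O(|y|)$. If $y_j=0$ for $j>r$, it follows that
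\begin{equation}\label{eq:sigma}
\Big|\hat\sigma_y(v)-\hat\sigma(v)-\sum_{j\le r}y_j\frac{(-\ii v)^j}{j!}\Big|\le C|y|\min(|v|^r,|v|^{2k}).
\end{equation}
For $|v|\le1$ this is Taylor expansion. For $|v|>1$ use $|\hat\sigma_y-\hat\sigma|\le C|y||v|$ if $r\ge1$; if $r=0$ the left side is zero.

Fix $x$, $e$, a number $N\ge1$, scales $\ell\le t/4$, and $\tau>0$ with
\begin{equation}\label{eq:cond}
N\tau\ell^{-s}\le c_0
\end{equation}
for a small constant $c_0$. Let $\nu_y$ be the image of $\sigma_y/N$ under $v\mapsto x+\ell ve$. Take $y_j=-N\tau t^{-s}(t/\ell)^j$ for $j\le r$ and $y_j=0$ for $j>r$, and put
$$
\nu(t,\tau)=\nu_y+\tau t^{-s}\delta_{x+te}.
$$
By \eqref{eq:cond}, $y$ is small. So $\nu(t,\tau)$ is a positive measure of mass $1/N$ with $k+1$ atoms. Integrating \eqref{eq:sigma} gives
\begin{equation}\label{eq:hide}
\|\nu(t,\tau)-\nu_0-\tau T_t\|\le C\tau(\ell/t)^{s-r}\times
\begin{cases}1,&s<2k,\\ \sqrt{1+|\log\ell|},&s=2k.\end{cases}
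\end{equation}
There is also a symmetric version with $k+2$ atoms: add the same atom at $x-te$, and multiply $y_j$ by $1+(-1)^j$. It satisfies \eqref{eq:hide} with $T_{x,e,t}+T_{x,-e,t}$ in place of $T_t$.

\textbf{Step 4} (\emph{lower bound for supercritical $q$}).
If $s\notin\mathbb{Z}$, use the first version and put $N=\lfloor q/(k+1)\rfloor$. If $s$ is odd, use the symmetric version and put $N=\lfloor q/(k+2)\rfloor$. In both cases $N\asymp q$, and $\|\nu(t,\tau)-\nu_0\|\le C\tau$ by \eqref{eq:Tbdd} and \eqref{eq:hide}.

Place $N$ disjoint balls $B(x_i,\rho)$ in $\Theta$, with $\rho=cN^{-1/d}$. Put $\Xi=n/q^{1+2\beta/d}\ge1$ and
$$
J=2^{16}+\Big\lfloor\frac{\log_4\Xi}{4s}\Big\rfloor,\qquad t_j=4^{-j}\rho,\qquad\ell=4^{-J-1}\rho,\qquad\tau^2=\frac{c_1\log J}{n}.
$$
Then $N\tau\ell^{-s}\le C4^{sJ}\sqrt{c_1(\log J)/\Xi}$, so \eqref{eq:cond} holds for small $c_1$. For $a\in\{1,\dots,J\}^N$, let $G_a$ be the sum over $i$ of the measures $\nu(t_{a_i},\tau)$ centered at $x_i$. Then $f_{G_a}\in\M_q$.

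If $a_i\ne a_i'$, the ball $B(x_i+t_{a_i}e,t_{a_i}/2)$ contains one atom of $G_a$ and none of $G_{a'}$. Lemma \ref{lem:tools}(1) thus gives
$$
\|G_a-G_{a'}\|^2\ge c\tau^2\,\#\{i:a_i\ne a_i'\}.
$$
Let $\bar G$ be the average of the $G_a$. For uniformly random $a$ the $N$ summands are independent, so $\mathbf{E}\|G_a-\bar G\|^2\le CN\tau^2$. At least half of the labels therefore satisfy $\|G_a-\bar G\|^2\le2CN\tau^2$.

At most $2^NJ^{N/2}$ labels differ from a given one in fewer than $N/2$ places. Choosing greedily from the good half, we find at least $(\sqrt J/4)^N\ge J^{N/4}$ labels that differ pairwise in at least $N/2$ places. For small $c_1$, \eqref{eq:fano} applies with $g=f_{\bar G}$. It gives $R_n(\M_q)\ge cN(\log J)/n$, which is the lower bound in (3).

\textbf{Step 5} (\emph{lower bound for critical $q$}).
Now $s$ is an integer and $q\ge k+1$. Take $N=1$, an interior point $x$ of $\Theta$, $\ell=n^{-1/(4s)}$ and $t_j=\exp(-4^j)$. Let $j$ range over the integers above a large constant for which $t_j\ge\sqrt\ell$. There are $J\asymp\log\log n$ of them. Put $\tau^2=c_1(\log J)/n$ and $G_j=\nu(t_j,2^{-j}\tau)$. For large $n$, \eqref{eq:cond} holds, and \eqref{eq:hide} gives
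$$
\|G_j-\nu_0-\tau2^{-j}T_{t_j}\|=o(\tau)
$$
uniformly in $j$. By \eqref{eq:T}, $\|G_j-\nu_0\|\le C\tau$.

Let $i<j$, and consider the frequencies $t_j^{-1/2}\le|\xi|\le t_j^{-1}$. There $|\hat T_{t_j}(\xi)|\ge|\langle e,\xi\rangle|^s/(2\,s!)$, so they contribute at least $c4^j$ to $\|T_{t_j}\|^2$. As $|\hat T_{t_i}(\xi)|\le C|\xi|^{s-1}/t_i$, they contribute at most $Ct_j/t_i^2\le Ct_j^{1/2}$ to $\|T_{t_i}\|^2$. Hence $\|G_i-G_j\|\ge c\tau$. For small $c_1$, \eqref{eq:fano} gives $R_n(\M_q)\ge c(\log J)/n$, which is the lower bound in (2).

Finally, $nR_n(\M_q)$ is unbounded for critical and supercritical $q$, so $\dim\M_q=\infty$ in these cases by \eqref{eq:LB}. \qed

\end{document}
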